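\documentclass[a4paper,reqno,12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks]{hyperref}
\usepackage[hmargin=2.8cm,vmargin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title[A short construction in a strongly competitive regime]{A short construction of entire solutions to a strongly competitive Schr\"odinger system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Esposito, Figueroa, Pistoia and Vaira: for large $\Lambda$, the system
\[
-\Delta u_1+u_1=u_1^{\mathfrak p}-\Lambda u_1^{a_1}u_2^{a_2},\qquad
-\Delta u_2+u_2=u_2^{\mathfrak p}-\Lambda u_1^{b_1}u_2^{b_2}\qquad\text{in }\mathbb R^N
\]
has non-radial positive solutions with peaks on two concentric regular polygons and on the rays between their vertices. We work in the uniform norm, where the coupling is a small Lipschitz perturbation. The linear part is inverted by factorizing it into one-peak operators, and the peaks are located from the signs of the limiting forces.
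\end{abstract}

\maketitle

\section{Introduction}

We are concerned with positive solutions of
\begin{equation}\label{sys}
\left\{\begin{aligned}
&-\Delta u_1+u_1=u_1^{\mathfrak p}-\Lambda u_1^{a_1}u_2^{a_2}&&\text{in }\mathbb R^N,\\
&-\Delta u_2+u_2=u_2^{\mathfrak p}-\Lambda u_1^{b_1}u_2^{b_2}&&\text{in }\mathbb R^N,
\end{aligned}\right.
\end{equation}
where $N\ge2$ and $\Lambda\to+\infty$. In general there is no energy functional for \eqref{sys}.

For the cubic Bose--Einstein system, which does have one, segregated radial solutions were found by Wei and Weth \cite{WW2} and by Terracini and Verzini \cite{TV}, and non-radial solutions by Wei and Weth \cite{WW1}. For non-variational couplings see Clapp and Szulkin \cite{CS} and Li and Terracini \cite{LT}. Our subject is the recent work of Esposito, Figueroa, Pistoia and Vaira \cite{EFPV}. They obtain non-radial solutions of \eqref{sys} from the configuration of peaks that Musso, Pacard and Wei \cite{MPW} designed for sign-changing solutions of the scalar equation.

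Their hypotheses are the following. The exponent $\mathfrak p$ satisfies
\begin{equation}\label{hp}
\mathfrak p\ge2,\qquad (N-2)\mathfrak p<N+2 .
\end{equation}
The numbers $a=\min\{a_1+1,a_2\}$, $b=\min\{b_2+1,b_1\}$ and $c=\min\{a_1,a_2,b_1,b_2\}$ satisfy
\begin{equation}\label{hab}
c>1,\qquad a\le b<c+1,
\end{equation}
where $a\le b$ only fixes the labelling of the components. A triplet $(m,n,k)$ of positive integers, with $k\ge6$, is \emph{admissible} if
\begin{equation}\label{adm}
\max\Big\{\frac1a,\frac12,\frac1{a-b+2\cos\frac\pi k}\Big\}<\mu:=\frac{2m\sin\frac\pi k+1}{2n}<\frac1{a+1-c}.
\end{equation}
Let $U\in H^1(\mathbb R^N)$ be the positive radial solution of $-\Delta U+U=U^{\mathfrak p}$. An admissible triplet and a large $\Lambda$ give an approximate solution $U^*=(U_1^*,U_2^*)$, defined in Section~\ref{s2}. Its components are sums of translates of $U$, centred on a finite set $\Pi^*$.

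\begin{thm}[{\cite[Theorem 1.1]{EFPV}}]\label{main}
Assume \eqref{hp} and \eqref{hab}, and let $(m,n,k)$ be admissible. For all sufficiently large $\Lambda$, system \eqref{sys} has a non-radial positive solution $u$ which branches off from $U^*$: as $\Lambda\to+\infty$,
\begin{equation}\label{branch}
\|u-U^*\|_{H^1}\to0\qquad\text{and}\qquad |u(x)-U^*(x)|\le o(1)\sum_{p\in\Pi^*}e^{-\eta|x-p|}
\end{equation}
uniformly in $\mathbb R^N$, for every $\eta\in(0,1)$.
\end{thm}

By \eqref{hab} the interval in \eqref{adm} is non-empty for large $k$, and for each $k$ the values of $\mu$ are dense in $(0,\infty)$. Hence there are infinitely many admissible triplets.

The configuration, the balancing conditions and the range \eqref{adm} come from \cite{MPW,EFPV}. Like these papers we use a Ljapunov--Schmidt reduction, in the tradition of Floer and Weinstein \cite{FW}. The proof is shorter for four reasons.
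\begin{enumerate}
\item \emph{No linear theory for the system is needed.} The upper bound on $\mu$ makes the whole coupling a small Lipschitz map in the uniform norm. The remaining scalar operator is, up to a small error, a product of translates of one invertible operator. This replaces the weighted spaces and the blow-up analysis of \cite[Section 3]{EFPV}. The decoupling of distant wells behind it is familiar in spectral theory; see Klaus and Simon \cite{KS}.
\item \emph{The forces are computed on the corrected function itself.} The inequality $U(x-p)U(x-q)\le CU(p-q)$ disposes of the correction and of the distant peaks together. This replaces \cite[Lemma 5.1 and Appendix A]{EFPV}.
\item \emph{The nonlinear three-peak interaction is not expanded.} When the origin is placed midway between the two neighbours of a peak, the cancellation in the transversal force is exact, and dominated convergence suffices. This replaces the Taylor expansions of \cite[Section 4]{EFPV}.
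\item \emph{Only signs matter in the reduced problem.} Each limiting force has the sign of one linear coordinate, so the Poincar\'e--Miranda theorem applies. There are no quadratic remainders to control and no matrices to invert.
\end{enumerate}
No result of \cite{EFPV} or \cite{MPW} is used. Apart from textbook tools we need only the decay and the non-degeneracy of $U$.

\begin{rem}
The same proof works for every subcritical $\mathfrak p\in(1,2)$, and so in every dimension, if in addition $\mu<\mathfrak p/2$; see Remark~\ref{low}. The method of \cite{EFPV} requires $\mathfrak p>3/2$.
\end{rem}

Section~\ref{s2} describes the ansatz and Section~\ref{s3} carries out the reduction. Section~\ref{s4} computes the forces on the peaks, and Section~\ref{s5} makes them vanish.

\section{The ansatz}\label{s2}

We write $U(x)=U(|x|)$ and use two classical facts. First \cite{GNN},
\begin{equation}\label{decay}
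\lim_{r\to\infty}r^{\frac{N-1}2}e^rU(r)\in(0,\infty),\qquad \lim_{r\to\infty}\frac{U'(r)}{U(r)}=-1 .
\end{equation}
Second \cite{Kw,CGNT}, the kernel of $L=-\Delta+1-\mathfrak pU^{\mathfrak p-1}$ in $H^2(\mathbb R^N)$ is spanned by $\partial_1U,\dots,\partial_NU$.

Put $U_p=U(\cdot-p)$ for $p\in\mathbb R^N$. From \eqref{decay} and the triangle inequality,
\begin{equation}\label{prod}
U_pU_q\le C\,U(p-q),\qquad |\nabla U|\le CU .
\end{equation}
Moreover, if $|q|\to\infty$ and $q/|q|\to\omega$, then locally uniformly in $x$
\begin{equation}\label{lim}
\frac{U(x-q)}{U(q)}\to e^{x\cdot\omega},\qquad \frac{\nabla U(x-q)}{U(q)}\to e^{x\cdot\omega}\,\omega .
\end{equation}
By \eqref{prod} both quotients are bounded by $C/U(x)$. This is the bound we use for dominated convergence.

Let $R_k$ be the rotation by $2\pi/k$ in the $(x_1,x_2)$-plane, and set
\[
s=\sin\tfrac\pi k,\quad \mathtt t=-s\,\mathtt e_1+\cos\tfrac\pi k\,\mathtt e_2,\quad
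\mathtt t^*=-s\,\mathtt e_1-\cos\tfrac\pi k\,\mathtt e_2,\quad \mathtt n=\cos\tfrac\pi k\,\mathtt e_1+s\,\mathtt e_2 .
\]
Thus $R_k\mathtt e_1-\mathtt e_1=2s\,\mathtt t$. Given positive lengths $\ell,\bar\ell,\bar\ell'$ with
\begin{equation}\label{geo}
2ms\,\ell+\bar\ell'=2n\bar\ell,
\end{equation}
define
\[
y_j^*=\Big(\frac{\bar\ell'}{2s}+(j-1)\ell\Big)\mathtt e_1\quad(1\le j\le m+1),\qquad
z_h^*=y_{m+1}^*+h\bar\ell\,\mathtt t\quad(0\le h\le 2n).
\]
Condition \eqref{geo} says that $z_{2n}^*=R_kz_0^*$. Under the powers of $R_k$, the point $y_1^*$ generates the vertices of the \emph{inner polygon}, the $y_j^*$ generate $k$ \emph{rays}, and the $z_h^*$ generate the \emph{outer polygon}. Let $\Pi_1^*$ consist of the rotations of the $y_j^*$ and of the $z_h^*$ with $h$ even, and $\Pi_2^*$ of the rotations of the $z_h^*$ with $h$ odd. Then
\[
\Pi^*=\Pi_1^*\cup\Pi_2^*,\qquad U_i^*=\sum_{p\in\Pi_i^*}U_p .
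\]
Two peaks are \emph{neighbours}, written $p\sim q$, if they are consecutive on a ray, on the inner polygon or on the outer polygon. In the first two cases both lie in $\Pi_1^*$. In the third they belong to different components.

Both sets $\Pi_i^*$ are invariant under the group $\mathcal G$ generated by $R_k$ and the sign changes of $x_2,\dots,x_N$. We move each peak $p$ to $p+\xi(p)$, where $\xi:\Pi^*\to\mathbb R^N$ is $\mathcal G$-equivariant and $|\xi|\le1$. We drop the stars for the moved peaks and keep the relation $\sim$. Thus
\[
y_j=y_j^*+\alpha_j\mathtt e_1,\qquad z_h=z_h^*+\zeta_h,\qquad \zeta_h\in\mathbb R^2\times\{0\},
\]
where $\zeta_0=\alpha_{m+1}\mathtt e_1$ and $\zeta_{2n-h}$ is the mirror image of $\zeta_h$ in the hyperplane $\mathtt t^\perp$. The free parameters are $\alpha_1,\dots,\alpha_{m+1}$, $\zeta_1,\dots,\zeta_{n-1}$ and $\zeta_n\in\mathbb R\mathtt n$, so we regard $\xi$ as a point of $\mathbb R^{m+2n}$. Constants and the symbols $O$, $o$ refer to $\Lambda\to+\infty$ and are uniform in $\xi$.

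\subsection{The balancing conditions}
To treat both equations at once, put $(\kappa_1,\nu_1)=(a_1,a_2)$ and $(\kappa_2,\nu_2)=(b_2,b_1)$. By \eqref{hab},
\begin{equation}\label{exp}
\nu_1=a,\qquad \nu_2=b,\qquad \kappa_i,\nu_i\ge c>1,\qquad \kappa_i+1-\nu_i\ge c+1-b\in(0,1].
\end{equation}
Hence the following constants are finite and positive:
\begin{gather*}
\mathfrak c_0=\int e^{x_1}U^{\mathfrak p},\\
\mathfrak c_1=\int\big(e^{x\cdot\mathtt t}+e^{x\cdot\mathtt t^*}\big)^aU^{a_1}\partial_1U
=\frac{as}{a_1+1}\int\big(e^{x\cdot\mathtt t}+e^{x\cdot\mathtt t^*}\big)^aU^{a_1+1}.
\end{gather*}
All integrals are over $\mathbb R^N$. In Theorem~\ref{main}, $U^*$ is built from any lengths $\ell,\bar\ell,\bar\ell'$ that tend to infinity with $\Lambda$ and satisfy \eqref{geo} and
\begin{equation}\label{bal}
\frac{2s\,U(\bar\ell')}{U(\ell)}\to1,\qquad \frac{\mathfrak c_1\Lambda U(\bar\ell)^a}{\mathfrak c_0U(\ell)}\to1 .
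\end{equation}
The first limit and \eqref{geo} give $\bar\ell'=\ell+O(1)$ and $\bar\ell=\mu\ell+O(1)$.

Such lengths exist. Take $\bar\ell'=\ell+\log(2s)$ and define $\bar\ell$ by \eqref{geo}. Since $a\mu>1$, the continuous function $\ell\mapsto\mathfrak c_0U(\ell)/(\mathfrak c_1U(\bar\ell)^a)$ tends to infinity, so it takes every large value $\Lambda$.

\begin{rem}
Conditions \eqref{bal} are the leading-order form of the balancing conditions in \cite[Section 2.1]{EFPV}, with one constant adjusted. There $\mathfrak c_0/\mathfrak p$ stands in place of $\mathfrak c_0$. The factor $\mathfrak p$ from the derivative of $t^{\mathfrak p}$ seems to have been dropped in \cite[Appendix A]{EFPV}; compare Lemma~\ref{inner} below. The adjustment moves each peak by a bounded amount.
\end{rem}

\subsection{The size of the interactions}
Set
\[
\sigma=U(\bar\ell),\qquad \varepsilon_i=\Lambda\sigma^{\nu_i}.
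\]
The number $\varepsilon_i$ is the scale of the forces on $\Pi_i$. By \eqref{bal}, $\varepsilon_1$ is comparable to $U(\ell)$.

\begin{lm}\label{size}
For all small $\delta>0$, the following hold when $\Lambda$ is large.
\begin{itemize}
\item[(i)] $\sigma^{2-\delta}\le\varepsilon_2\le\varepsilon_1\le\Lambda\sigma^c\le\sigma^{1+2\delta}$.
\item[(ii)] If $p,q\in\Pi_i$ are distinct, then $U(p-q)\le C\varepsilon_1$, and $U(p-q)\le\sigma^\delta\varepsilon_i$ unless $p\sim q$.
\item[(iii)] If $p\in\Pi_1$ and $q\in\Pi_2$, then $U(p-q)\le C\sigma$, and $U(p-q)\le\sigma^{1+\delta}$ unless $p\sim q$.
\end{itemize}
\end{lm}

\begin{proof}
We have $\sigma=e^{-(\mu+o(1))\ell}$ and $\Lambda\sigma^\gamma=e^{-(1+(\gamma-a)\mu+o(1))\ell}$ for each $\gamma$. Since $c\le a\le b<a+1$, condition \eqref{adm} gives
\begin{equation}\label{chain}
\mu<1+(c-a)\mu\le1\le1+(b-a)\mu<2\mu\cos\tfrac\pi k .
\end{equation}
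This proves (i). The bounds for neighbours hold because their distance is $\ell+O(1)$ in (ii) and $\bar\ell+O(1)$ in (iii).

For other pairs $|p-q|=\rho\ell+O(1)$, where $\rho$ is the corresponding distance in the configuration with $(\ell,\bar\ell,\bar\ell')=(1,\mu,1)$ and $\xi=0$. We need $\rho>1$ within $\Pi_1$, $\rho>1+(b-a)\mu$ within $\Pi_2$, and $\rho>\mu$ between $\Pi_1$ and $\Pi_2$. There are three cases.

\emph{Both points lie on rays}, hence in $\Pi_1$. On the same ray, $\rho\ge2$. On rays at an angle $\theta\in[2\pi/k,\pi]$, points of radii $r,r'\ge1/(2s)$ have $\rho\ge2\sqrt{rr'}\sin\frac\theta2\ge1$. The last inequality is strict except for neighbours on the inner polygon.

\emph{Both points lie on the outer polygon.} On the same edge or on disjoint edges, $\rho\ge2\mu$. On consecutive edges, at distances $r,r'\ge\mu$ from the common vertex, $\rho\ge(r+r')\cos\frac\pi k$. So $\rho\ge2\mu\cos\frac\pi k$, which suffices by \eqref{chain}.

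\emph{One point lies on a ray, the other on an outer edge, and neither is an outer vertex.} Among the rotations of the first point, the nearest to the second lies on a ray that ends at a vertex of that edge. This ray meets the edge at the angle $\frac\pi2-\frac\pi k\ge\frac\pi3$. If $r\ge1$ and $r'\ge\mu$ are the distances from that vertex, then $\rho^2\ge r^2+r'^2-rr'\ge rr'>\mu^2$. If the second point is in $\Pi_1$, then $r'\ge2\mu>1$ and $\rho>1$.
\end{proof}

We fix such a $\delta$ with $3\delta\le c+1-b$. By \eqref{prod} and Lemma~\ref{size},
\begin{equation}\label{one}
\text{at each $x$, all the $U_p(x)$, $p\in\Pi$, except the largest are $O(\sqrt\sigma)$.}
\end{equation}

\section{The Ljapunov--Schmidt procedure}\label{s3}

Let $X$ be the space of continuous functions on $\mathbb R^N$ vanishing at infinity, with the uniform norm $\|\cdot\|$. Write $i'=3-i$ and
\[
f(t)=t_+^{\mathfrak p},\qquad G_i(u)=(u_i)_+^{\kappa_i}(u_{i'})_+^{\nu_i},\qquad
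\mathscr R_i(u)=-\Delta u_i+u_i-f(u_i)+\Lambda G_i(u).
\]
We shall solve $\mathscr R_1(u)=\mathscr R_2(u)=0$ with
\[
u_i=W_i+\phi_i,\qquad W_i=\sum_{p\in\Pi_i}U_p,\qquad
\phi\in\mathcal B:=\{\phi\in X^2:\ \|\phi_1\|,\|\phi_2\|\le\sigma^{1+\delta}\}.
\]
Put $V_i=W_i+\sigma$. For $\phi\in\mathcal B$, \eqref{prod} and Lemma~\ref{size}(iii) give
\begin{equation}\label{V}
|u_i|\le V_i\le C,\qquad V_1V_2\le C\sigma .
\end{equation}
Since $\kappa_i,\nu_i\ge c>1$, it follows from Lemma~\ref{size}(i) that the coupling and its derivative with respect to $u$ are uniformly small:
\begin{equation}\label{small}
\Lambda G_i(u)\le C\Lambda\sigma^c\le C\sigma^{1+2\delta},\qquad
\Lambda|DG_i(u)|\le C\Lambda\sigma^{c-1}\le C\sigma^{2\delta}.
\end{equation}

\subsection{A linear problem}
The operator $K=(-\Delta+1)^{-1}$ is convolution with a positive $W^{1,1}$ kernel of integral one. We remove the kernel of $L$ by the classical device of adding a finite-rank term. For $p\in\mathbb R^N$ and $\psi\in X$, let
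\[
P_p\psi=\nabla U_p\cdot\int\psi\,\nabla U_p,\qquad T_p\psi=K\big(f'(U_p)\psi-P_p\psi\big).
\]
The operators $T_p$ are conjugate to $T_0$ by translations and are norm-continuous in $p$.

\begin{prop}\label{linear}
For large $\Lambda$, the operator $I-\sum_{p\in\Pi_i}T_p$ is invertible on $X$, and its inverse is bounded uniformly in $\Lambda$ and $\xi$.
\end{prop}

\begin{proof}
We have $|T_0\psi|\le\|\psi\|\,g$, where $g=K(f'(U)+C|\nabla U|)\in X$, and $|\nabla T_0\psi|\le C\|\psi\|$. So $T_0$ is compact by the Arzel\`a--Ascoli theorem.

If $\psi=T_0\psi$, then $\psi\in H^2$ and $L\psi=-P_0\psi$. Testing with $P_0\psi\in\ker L$ gives $P_0\psi=0$. Thus $\psi$ belongs to $\ker L$ and is orthogonal to it, so $\psi=0$. By the Fredholm alternative each $I-T_p$ is invertible, and the norm of its inverse does not depend on $p$.

Next, as $|p-q|\to\infty$,
\[
\|T_pT_q\|\le\|f'(U_p)\,g(\cdot-q)\|+C\int|\nabla U_p|\,g(\cdot-q)\to0 .
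\]
The number of peaks is fixed. Multiplying out the product, taken in any order, we get
\[
\prod_{p\in\Pi_i}(I-T_p)=I-\sum_{p\in\Pi_i}T_p+o(1)
\]
in operator norm. The left-hand side has a uniformly bounded inverse, and the claim follows.
\end{proof}

\subsection{The nonlinear projected problem}

\begin{prop}\label{nonlinear}
For large $\Lambda$ there is a unique $\phi\in\mathcal B$ such that $u=W+\phi$ satisfies
\begin{equation}\label{proj}
\mathscr R_i(u)=-\sum_{p\in\Pi_i}P_p\phi_i,\qquad i=1,2.
\end{equation}
It is $\mathcal G$-invariant and depends continuously on $\xi$.
\end{prop}

\begin{proof}
With sums over $p\in\Pi_i$, equation \eqref{proj} reads
\begin{equation}\label{fix}
\phi_i=\Big(I-\sum T_p\Big)^{-1}K\mathscr N_i(\phi),
\end{equation}
where
\[
\mathscr N_i(\phi)=f(u_i)-\sum f(U_p)-\sum f'(U_p)\phi_i-\Lambda G_i(u).
\]
If $t_1\ge t_2$ are the two largest of the numbers $U_p(x)$, $p\in\Pi_i$, then at $x$
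\begin{equation}\label{err}
0\le f(W_i)-\sum f(U_p)\le Ct_1^{\mathfrak p-1}t_2\le Ct_1t_2\le C\varepsilon_1 .
\end{equation}
With \eqref{small}, this gives $\|\mathscr N_i(0)\|\le C\sigma^{1+2\delta}=o(\sigma^{1+\delta})$.

Since $f'$ is continuous and $f'(0)=0$, \eqref{one} shows that $\|f'(u_i)-\sum f'(U_p)\|\to0$ uniformly on $\mathcal B$. By \eqref{small} again, $\mathscr N_i$ has Lipschitz constant $o(1)$ on $\mathcal B$.

The right-hand side of \eqref{fix} is therefore a contraction of $\mathcal B$ into itself, uniformly in $\xi$. It is continuous in $\xi$, and hence so is its fixed point. Invariance follows from uniqueness.
\end{proof}

\section{The reduced problem}\label{s4}

Let $u$ be given by Proposition~\ref{nonlinear}. The \emph{force} on $p\in\Pi_i$ is
\[
F_p=\int\mathscr R_i(u)\,\nabla U_p .
\]
It is continuous in $\xi$, and $p\mapsto F_p$ is $\mathcal G$-equivariant. By \eqref{proj}, $\mathscr R_i(u)$ is a linear combination of the first derivatives of the $U_p$, $p\in\Pi_i$. If all the forces vanish, it is also orthogonal to them, so $\mathscr R_i(u)=0$.

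In the next two lemmas we fix $p\in\Pi_i$ and write $\kappa=\kappa_i$, $\nu=\nu_i$ and $v=u_i-U_p$.

\subsection{The outer error}
Let $S_p$ be the sum of the $U_q$ over the neighbours $q$ of $p$ in $\Pi_{i'}$. It has two terms if $p$ lies on the outer polygon, and is zero otherwise.

\begin{lm}\label{outer}
We have
\[
\int G_i(u)\nabla U_p=J_p+O(\sigma^{\nu+\delta}),\qquad\text{where }J_p=\int S_p^{\nu}\,U_p^{\kappa}\,\nabla U_p .
\]
\end{lm}

\begin{proof}
Put $w=u_{i'}-S_p$. By \eqref{prod} and Lemma~\ref{size}, $|v|U_p\le C\sigma$ and $|w|U_p\le C\sigma^{1+\delta}$. Also $|v|,U_p\le V_i$ and $S_p\le V_{i'}$. By the mean value theorem,
\begin{align*}
|G_i(u)-U_p^\kappa S_p^\nu|\,U_p
&\le C|v|U_pV_i^{\kappa-1}V_{i'}^\nu+C|w|U_p^{\kappa+1}V_{i'}^{\nu-1}\\
&\le C(|v|U_p)^\delta\,U_p^\delta\,V_i^{\kappa+1-3\delta}V_{i'}^\nu
+C(|w|U_p)\,U_p^{\kappa+1-\nu}(V_iV_{i'})^{\nu-1}.
\end{align*}
Since $\kappa+1-3\delta\ge\nu$, \eqref{V} bounds both terms by $C\sigma^{\nu+\delta}U_p^\delta$. Now integrate, using $|\nabla U_p|\le CU_p$.
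\end{proof}

\subsection{The inner error}

\begin{lm}\label{inner}
With sums over $q\in\Pi_i\setminus\{p\}$,
\[
\int\big(-\Delta u_i+u_i-f(u_i)\big)\nabla U_p
=\sum U(p-q)\Big(\mathfrak c_0\frac{q-p}{|q-p|}+o(1)\Big)+O(\sigma^2).
\]
\end{lm}

\begin{proof}
Since $L\nabla U=0$ and $\int U^{\mathfrak p}\nabla U=0$, the left-hand side equals $-\int Q\,\nabla U_p$, where
\begin{equation}\label{Q}
Q=f(U_p+v)-f(U_p)-f'(U_p)v,\qquad |Q|\le Cv^2\le C\sum U_q^2+C\sigma^2 .
\end{equation}
Let $E=Q-\sum U_q^{\mathfrak p}$. Then also $|E|\le C\sum U_q^2+C\sigma^2$.

Moreover, $E(x)$ is a fixed continuous function of the bounded quantities $\phi_i(x)$ and $U_q(x)$, $q\in\Pi_i$. This function vanishes when $\phi_i(x)$ and all but one of the $U_q(x)$ are zero. So $\|E\|\to0$ by \eqref{one}. Interpolating between the two bounds gives $|E|\le o(1)\sum U_q^{3/2}+C\sigma^2$, and then \eqref{prod} gives
\[
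\int|E|\,U_p\le o(1)\sum U(p-q)+C\sigma^2 .
\]
Finally, by \eqref{lim} and dominated convergence,
\[
-\int U_q^{\mathfrak p}\nabla U_p=-\int U^{\mathfrak p}\,\nabla U_{p-q}
=U(p-q)\Big(\mathfrak c_0\frac{q-p}{|q-p|}+o(1)\Big).\qedhere
\]
\end{proof}

By Lemmas~\ref{size}, \ref{outer} and \ref{inner}, only the neighbours of a peak matter:
\begin{equation}\label{force}
F_p=\sum_{q\in\Pi_i,\ q\sim p}U(p-q)\Big(\mathfrak c_0\frac{q-p}{|q-p|}+o(1)\Big)+\Lambda J_p+O(\sigma^\delta\varepsilon_i),\qquad p\in\Pi_i .
\end{equation}

\subsection{The limiting forces}
For the peaks on a ray we use the following linear functions of $\xi$:
\[
\lambda_0=2s\,\alpha_1,\qquad \lambda_j=\alpha_{j+1}-\alpha_j\quad(1\le j\le m),\qquad
\lambda_{m+1}=a\,(\zeta_1-\zeta_0)\cdot\mathtt t .
\]
For the peaks $z_h$, $1\le h\le2n-1$, we set
\[
q_h=\frac{z_{h+1}-z_{h-1}}2,\qquad
d_h=z_h-\frac{z_{h+1}+z_{h-1}}2=\zeta_h-\frac{\zeta_{h+1}+\zeta_{h-1}}2 .
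\]
Note that $q_h=\bar\ell\,\mathtt t+O(1)$. Let $\mathtt t_h=q_h/|q_h|$, and let $\mathtt n_h$ be the unit vector of $\mathbb R^2\times\{0\}$ orthogonal to $\mathtt t_h$ and close to $\mathtt n$. Then $(\mathtt t_h,\mathtt n_h)\to(\mathtt t,\mathtt n)$, with equality for $h=n$ by symmetry. Finally, let
\[
\Gamma_i(t)=\frac1{\kappa_i+1}\int\big(2\cosh(x_1+t)\big)^{\nu_i}U^{\kappa_i+1}(x)\,dx .
\]
By \eqref{exp} this function is finite, smooth, positive, even and strictly convex. In particular $\Gamma_i'(t)$ has the sign of $t$.

\begin{lm}\label{limit}
Let $1\le j\le m+1$ and $1\le h\le n$, with $z_h\in\Pi_i$. Uniformly in $\xi$,
\begin{align}
\frac{F_{y_j}\cdot\mathtt e_1}{\mathfrak c_0U(\ell)}&\to e^{-\lambda_j}-e^{-\lambda_{j-1}},\label{F1}\\
\frac{F_{z_h}\cdot\mathtt t_h}{\Lambda U(q_h)^{\nu_i}}&\to-\Gamma_i'(d_h\cdot\mathtt t),\label{F2}\\
|q_h|\,\frac{F_{z_h}\cdot\mathtt n_h}{\Lambda U(q_h)^{\nu_i}}&\to\nu_i\,\Gamma_i(d_h\cdot\mathtt t)\;d_h\cdot\mathtt n .\label{F3}
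\end{align}
\end{lm}

\begin{proof}
By compactness it is enough to pass to the limit along sequences $\Lambda\to\infty$ on which $\xi$ converges.

\emph{The ray.} Take the $\mathtt e_1$-component of \eqref{force} and divide by $\mathfrak c_0U(\ell)$. For $1\le j\le m$ we have $y_{j+1}-y_j=(\ell+\lambda_j)\mathtt e_1$. In the limit this pair contributes $e^{-\lambda_j}$ at $y_j$ and $-e^{-\lambda_j}$ at $y_{j+1}$.

The other two neighbours of $y_1$ are at distance $\bar\ell'+\lambda_0$, in the directions $\mathtt t$ and $\mathtt t^*$. By the first condition in \eqref{bal} they contribute $-e^{-\lambda_0}$.

The other two neighbours of $y_{m+1}=z_0$ are $z_1=z_0+\bar\ell\,\mathtt t+\zeta_1-\zeta_0$ and its reflection in $\{x_2=0\}$. By \eqref{lim},
\[
\sigma^{-1}S_{z_0}(z_0+x)\to e^{-(\zeta_1-\zeta_0)\cdot\mathtt t}\big(e^{x\cdot\mathtt t}+e^{x\cdot\mathtt t^*}\big).
\]
Dominated convergence, with majorant $CU^{a_1+1-a}$, gives $\sigma^{-a}J_{z_0}\cdot\mathtt e_1\to\mathfrak c_1e^{-\lambda_{m+1}}$. By the second condition in \eqref{bal} these neighbours contribute $e^{-\lambda_{m+1}}$. This proves \eqref{F1}.

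\emph{The edge.} For $p=z_h$ the sum in \eqref{force} is empty. Since $U(q_h)$ is comparable to $\sigma$ and $|q_h|\sigma^\delta\to0$, we may replace $F_{z_h}$ by $\Lambda J_{z_h}$ in \eqref{F2} and \eqref{F3}. Drop the indices on $q_h,d_h,\kappa_i,\nu_i$. Move the origin to the midpoint of $z_{h-1}$ and $z_{h+1}$ and integrate by parts:
\[
J_{z_h}=-\frac{\nu}{\kappa+1}\int S^{\nu-1}\nabla S\;U^{\kappa+1}(x-d)\,dx,\qquad S=U_q+U_{-q}.
\]
By \eqref{lim},
\[
\frac{S}{U(q)}\to2\cosh(x\cdot\mathtt t),\qquad \frac{\nabla S\cdot\mathtt t_h}{U(q)}\to2\sinh(x\cdot\mathtt t),
\]
and both quotients are bounded by $C/U(x)$. Because $q\cdot\mathtt n_h=0$ exactly,
\[
|q|\,\frac{\nabla S\cdot\mathtt n_h}{U(q)}
=(x\cdot\mathtt n_h)\sum_\pm\frac{|q|}{|x\pm q|}\,\frac{U'(|x\pm q|)}{U(q)}
\to-2\,(x\cdot\mathtt n)\cosh(x\cdot\mathtt t).
\]
This quotient is bounded by $C(1+|x|)^2/U(x)$, since $|U'(r)|/r\le CU(r)/(1+r)$ and $|q|\le(1+|x|)(1+|x\pm q|)$.

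Both normalized integrands are thus dominated by $C(1+|x|)^2U^{\kappa+1-\nu}$, and we can pass to the limit. Replacing $x$ by $x+d$ gives \eqref{F2}. It also gives \eqref{F3}, because the term that is odd in $x\cdot\mathtt n$ integrates to zero.
\end{proof}

\section{Proof of the main theorem completed}\label{s5}

\subsection{Solving the reduced problem}
By equivariance, $F_{y_j}\in\mathbb R\mathtt e_1$, $F_{z_h}\in\mathbb R^2\times\{0\}$ and $F_{z_n}\in\mathbb R\mathtt n$. So all the forces vanish once the left-hand sides of \eqref{F1} for $j\le m+1$, of \eqref{F2} for $h\le n-1$ and of \eqref{F3} for $h\le n$ vanish. The limits of these $m+2n$ functions have, respectively, the signs of the linear forms
\begin{equation}\label{forms}
\lambda_{j-1}-\lambda_j,\qquad -d_h\cdot\mathtt t,\qquad d_h\cdot\mathtt n .
\end{equation}

\emph{These forms are coordinates on $\mathbb R^{m+2n}$.} Suppose that they all vanish. Then $\lambda_0,\dots,\lambda_{m+1}$ have a common value $\lambda$, so
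\[
\alpha_{m+1}=\Big(\frac1{2s}+m\Big)\lambda=\frac{n\mu}{s}\,\lambda .
\]
By the mirror symmetry, $d_h=0$ for all $1\le h\le2n-1$. Thus $\zeta_h$ is affine in $h$, and
\[
\zeta_1-\zeta_0=\frac{\zeta_{2n}-\zeta_0}{2n}=\frac{\alpha_{m+1}}{2n}(R_k\mathtt e_1-\mathtt e_1)=\mu\lambda\,\mathtt t .
\]
Hence $\lambda=\lambda_{m+1}=a\mu\lambda$. Since $a\mu>1$, we get $\lambda=0$, and then $\xi=0$.

The Poincar\'e--Miranda theorem \cite{Mi} states that a continuous map $H:[-r,r]^M\to\mathbb R^M$ has a zero if $\pm H_l>0$ on the face $\{x_l=\pm r\}$ for every $l$. Fix a small $r>0$ and use the coordinates \eqref{forms}. The limits in Lemma~\ref{limit} are continuous and satisfy these strict inequalities. By uniform convergence, so do the normalized forces for all large $\Lambda$.

As $r$ is arbitrarily small, we obtain displacements $\xi=\xi_\Lambda\to0$, defined for all large $\Lambda$, at which every force vanishes. The corresponding $u$ satisfies
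\[
\mathscr R_1(u)=\mathscr R_2(u)=0,\qquad \|u_i-U_i^*\|\le C|\xi_\Lambda|+\sigma^{1+\delta}\to0 .
\]

\subsection{Properties of the solution}
By elliptic regularity $u$ is of class $C^2$. The function $u_i$ vanishes at infinity and solves $\Delta u_i=u_i$ where it is negative, so $u_i\ge0$. Since $\kappa_i>1$ and $u_i\not\equiv0$, the strong maximum principle gives $u_i>0$. Thus $u$ solves \eqref{sys}.

The set $\{u_i>U(0)/2\}$ contains $\Pi_i^*$ and stays within a bounded distance of it, while the distances between the peaks diverge. So $u_i$ is not radial about any point.

It remains to check \eqref{branch}. Let $\omega_\eta=\sum_{p\in\Pi^*}e^{-\eta|x-p|}$, with $\eta\in(0,1)$. Outside balls of a large fixed radius around the peaks we have $u_i^{\mathfrak p-1}\le1-\eta^2$, and hence
\[
(-\Delta+\eta^2)u_i\le0\le(-\Delta+\eta^2)\omega_\eta .
\]
By comparison $u_i\le C_\eta\omega_\eta$, and $U_i^*$ obeys the same bound. Since $\eta<1$ is arbitrary, interpolation with $\|u_i-U_i^*\|\to0$ gives the pointwise estimate in \eqref{branch}. Finally,
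\[
(-\Delta+1)(u_i-U_i^*)=f(u_i)-\sum_{p\in\Pi_i^*}f(U_p)-\Lambda G_i(u)
\]
tends to zero uniformly. It is also $O(\omega_\eta)$, because $\Lambda G_i(u)\le Cu_i$ by \eqref{small}. So it tends to zero in $L^2$, and $u-U^*\to0$ in $H^2$. Theorem~\ref{main} is proved.\qed

\begin{rem}\label{low}
The assumption $\mathfrak p\ge2$ was used only in \eqref{err} and in the bounds on $Q$ and $E$ in Lemma~\ref{inner}. Suppose instead that $\mathfrak p\in(1,2)$ is subcritical and $\mu<\mathfrak p/2$. In \eqref{err} we then have
\[
t_1^{\mathfrak p-1}t_2\le(t_1t_2)^{\mathfrak p/2}\le C\varepsilon_1^{\mathfrak p/2}\le C\sigma^{1+2\delta}
\]
for small $\delta$, which is all that is needed. In place of \eqref{Q} we have
\[
|Q|\le C\min\{|v|^{\mathfrak p},\,U_p^{\mathfrak p-2}v^2\}\le C\sum U_q^{\mathfrak p}+C\sigma^2U_p^{\mathfrak p-2}.
\]
Hence $|E|\le o(1)\sum U_q^{(1+\mathfrak p)/2}+C\sigma^2U_p^{\mathfrak p-2}$, and the estimate of $\int|E|U_p$ is unchanged. So Theorem~\ref{main} holds in this case too. For example, if $a_1=a_2=b_1=b_2\ge2$, then admissible triplets with $\mu<\mathfrak p/2$ exist for every $\mathfrak p>1$.
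\end{rem}

\end{document}
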